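# Every element is a Garside element of its centraliser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessis proved that a periodic element of a Garside groupoid becomes a power of a Garside element in an equivalent groupoid. He deduced that its centraliser is a weak Garside group. We remove the periodicity hypothesis: in a homogeneous weak Garside group, every element $g\neq1$ is a Garside element of the centraliser of each positive power of $g$. We also show that every weak Garside group is the centraliser of a periodic element in a Garside group, and that the virtually abelian Garside groups are exactly the structure groups of finite involutive non-degenerate solutions of the Yang–Baxter equation. Finally, we exhibit a periodic element of a Garside group whose centraliser is not a Garside group. This answers Bessis's Question 5.

## 1. Introduction

We use the Garside categories of [Be, Definition 2.4], with "homogeneous" relaxed to "atomic". We say *homogeneous* when we need Bessis's original axiom, the existence of an additive length function.

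A *weak Garside group* is a structure group $\mathcal G_o$ of a Garside groupoid $\mathcal G$ of finite type. It is a *Garside group* if $\mathcal G$ can be chosen with one object. If there is one object but possibly infinitely many simples, we say *quasi-Garside*.

An element $g$ of a group $H$ is a *Garside element of $H$* if there is an isomorphism $H\cong\mathcal G_o$, with $\mathcal G$ a Garside groupoid of finite type, that takes $g$ to $\Delta_o$.

### Previous results

Building on [Bv, CMW], Bessis [Be, §10] proved that a periodic loop $\gamma^q=\Delta^p$ in a cyclic homogeneous Garside groupoid is conjugate, in a divided groupoid, to a power of the Garside element. Its centraliser is therefore weak Garside. A detailed account is in [DDGKM, Chapters VIII and XIV].

Centralisers of arbitrary elements are also known to be weak Garside. This comes from the convexity of summit sets [FG] and from conjugacy categories; see [DDGKM, Chapter VIII] and [Ga]. The Garside element of that structure is inherited from $\Delta$.

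Lee and Lee [LL, Lemma 3.3] observed that central elements divisible by $\Delta$ are Garside elements. They also showed that a periodic element need not be the Garside element of a one-object structure, answering Bessis's Question 4.

Bessis's Question 5 asks whether the centraliser of a periodic element in a Garside group is a Garside group. He expected a negative answer. To my knowledge the question has remained open, and no weak Garside group had been proved not to be a Garside group.

Chouraqui [Ch] proved that structure groups of finite involutive non-degenerate set-theoretic solutions of the Yang–Baxter equation are Garside. These groups are virtually abelian. Converses were known under hypotheses on the presentation [Ch] or on the lattice [Ru].

### New results

**Theorem A.** *Let $G$ be a homogeneous weak Garside group, let $1\ne z\in G$, and let $k\geq1$. There are a connected homogeneous Garside groupoid $\mathcal G$ of finite type and an identification $\mathcal G_o=C_G(z)$ such that $\Delta^k=z$ at $o$, and every $k$-th root of $z$ in $G$ is conjugate in $\mathcal G$ to some $\Delta_x$. In particular:*

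1. *Every $g\neq1$ in $G$ is a Garside element of $C_G(g^k)$, for every $k\geq1$.*
2. *An element $g\ne1$ is a Garside element of $G$ if and only if it has finite order in $G/Z(G)$.*

For periodic $g$ one has $C_G(g^k)=G$ for suitable $k$, which recovers Bessis's conclusion in finite type. Statement 1 gives the largest possible subgroups: if $g$ is a Garside element of $H\le G$, then $H\le C_G(g^k)$ for some $k$. The theorem applies, for example, to every nontrivial element of a spherical Artin group.

Bessis also allows cyclic groupoids of infinite type. Proposition 2.2 gives his theorem in that setting too, without assuming cyclicity or homogeneity.

The next theorem is the converse of his result on centralisers.

**Theorem B.** *Let $G$ be a weak Garside group and $q\geq2$. There is a Garside group $\widehat G$, with central Garside element $\Delta$, and an element $\rho$ with $\rho^q=\Delta$ and $C_{\widehat G}(\rho)\cong G$. If $G$ is homogeneous, so is $\widehat G$.*

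**Theorem C.** *The prefix lattice of any quasi-Garside structure on a virtually abelian group is isomorphic to some $\mathbb Z^n$. The virtually abelian Garside groups are exactly the structure groups of finite involutive non-degenerate set-theoretic solutions of the Yang–Baxter equation.*

Put
$$\Gamma=\big(\langle b_1,b_2\rangle\rtimes\langle s\rangle\big)\times\langle w\rangle=(\mathbb Z^2\rtimes_{-1}\mathbb Z)\times\mathbb Z,$$
where $s$ inverts $b_1$ and $b_2$.

**Theorem D.** *The group $\Gamma$ has index 2 in a Garside group, so it is weak Garside. It is not quasi-Garside, and $\Gamma\times H$ is not Garside for any group $H$. The group*
$$\widehat\Gamma=\langle\,\Gamma,t\mid ts^4=s^4t\,\rangle$$
*is a homogeneous Garside group with Garside element $s^4$, and the centraliser of its periodic element $s^2$ is $\Gamma$. Hence Bessis's Question 5 has a negative answer.*

Theorems A, C and D rest on a single splitting theorem, Theorem 3.2.

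## 2. Garside groupoids as lattices

An automorphism $\delta$ of a lattice $L$ is *cofinal* if $x\le\delta x$ for all $x$, and for all $x,y$ there is $m\geq 0$ with $y\le\delta^mx$.

A *$G$-lattice* $(L,\delta)$ is a nonempty lattice with a free action of $G$ by lattice automorphisms and a cofinal automorphism $\delta$ commuting with $G$, such that the chains in any given interval have bounded length. We identify $G$ with its image in $\operatorname{Aut}L$.

A $G$-lattice has *finite type* if $G\backslash L$ and all intervals are finite. It is *homogeneous* if there are a strictly increasing map $h:L\to\mathbb Z$ and a homomorphism $\ell:G\to\mathbb Z$ with $h(gx)=h(x)+\ell(g)$.

We use three elementary facts. The first two need only the cofinality of $\delta$.

**(F1)** *If $y$ covers $x$, then $y\le\delta x$.* Otherwise $y\wedge\delta x=x$. Since $y\wedge\delta^{m+1}x\le y\wedge\delta(y\wedge\delta^mx)$, induction gives $y\wedge\delta^mx=x$ for all $m\ge0$. This contradicts cofinality.

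**(F2)** *If all intervals $[x,\delta x]$ are finite, then all intervals are finite.* For $y\in[x,\delta^{m+1}x]$, the element $y'=y\wedge\delta^mx$ lies in $[x,\delta^mx]$, and $y\in[y',\delta y']$. Induct on $m$.

**(F3)** *A subgroup of $G$ with an orbit contained in an interval is trivial.* By the chain condition the orbit has a join, which is a fixed point. In particular, $G$ is torsion-free.

### The dictionary

Connected Garside groupoids with structure group $G$ correspond to $G$-lattices. This is standard; see [Be, §6] and [HH]. We recall both directions.

Given $\mathcal G$ with positive category $\mathcal C$, let $L$ be the set of morphisms of $\mathcal G$ with source $o$. Put $f\le f'$ if $f^{-1}f'\in\mathcal C$, and $\delta f=f\Delta$. The group $\mathcal G_o$ acts on the left.

Conversely, given $(L,\delta)$, take as objects the orbits $Gx$, and as morphisms the orbits of pairs $G(x,y)$. Compose them by $G(x,y)\,G(y,y')=G(x,y')$. Let $\mathcal C$ consist of the $G(x,y)$ with $x\le y$. Let $\phi$ be induced by $\delta$, and put $\Delta_{Gx}=G(x,\delta x)$.

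By freeness, the morphisms of $\mathcal C$ leaving or entering $Gx$ correspond to the elements above or below $x$, so they form lattices. The category $\mathcal C$ is cancellative and atomic, and its atoms are simple by (F1). Its groupoid of fractions consists of all the $G(x,y)$.

Finite type and homogeneity have the same meaning on both sides, and one-object structures correspond to transitive actions. At the object $Gx$, the element $g\in G$ is the loop $G(x,gx)$, and these loops are conjugate as $x$ varies. Thus **$g$ is a Garside element of $G$ exactly when $gx=\delta x$ for some point $x$ of a $G$-lattice of finite type.**

**Lemma 2.1.** *Let $L$ be a $G$-lattice of finite type. Then $G$ is finitely generated, and every automorphism $u$ of $L$ commuting with $G$ has a positive power in $Z(G)$. In particular, $Z(G)$ contains a cofinal element.*

*Proof.* The Hasse graph of $L$ is connected, and its quotient by $G$ is finite by (F1). So $G$ is finitely generated.

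Some power $u^N$, $N\ge1$, preserves every orbit of vertices and every orbit of edges. Write $u^Nx=c_xx$ with $c_x\in G$. Freeness gives $c_x=c_y$ for adjacent $x,y$. Hence $u^N\in G$, and it is central. For the last assertion take $u=\delta$. ∎

### Subdivision and centralisers

For $q\geq1$, let $L^{(q)}$ be the set of nondecreasing maps $f:\mathbb Z\to L$ with $f(i+q)=\delta f(i)$. Give it the pointwise order and the pointwise $G$-action, and put $(\delta_qf)(i)=f(i+1)$.

This is the lattice of Bessis's $q$-divided groupoid. Its $G$-orbits are the factorisations of $\Delta$ into $q$ simples, and the pairs $f\le f'\le\delta_qf$ give his simple morphisms. See [Ha] for a continuous version.

**Proposition 2.2.** *For any $G$-lattice $(L,\delta)$, the pair $(L^{(q)},\delta_q)$ is a $G$-lattice. It inherits finite type and homogeneity from $L$. If $g^qx=\delta^px$ for some $x\in L$, then $gf=\delta_q^pf$ for some $f\in L^{(q)}$.*

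*Proof.* The map $f\mapsto(f(0),\dots,f(q-1))$ embeds $L^{(q)}$ as a sublattice of $L^q$. We have $f\le\delta_qf$ and $\delta_q^qf=\delta\circ f$, so $\delta_q$ is cofinal. Finite type is inherited because these $q$ values lie in $[f(0),\delta f(0)]$. A height function is $\sum_{i=0}^{q-1}h(f(i))$.

Put $f_0(i)=\delta^{\lfloor i/q\rfloor}x$ and $u=g\delta_q^{-p}$. Then $u^qf_0=f_0$, so $u$ fixes $f=\bigvee_{j=0}^{q-1}u^jf_0$. ∎

The next lemma is the known summit-set argument.

**Lemma 2.3.** *Let $L$ be a $G$-lattice of finite type and let $z\in G$. Then there is a $C_G(z)$-lattice of finite type, which is homogeneous if $L$ is.*

*Proof.* Choose $m$ so that $M=\{x:\delta^{-m}x\le zx\le\delta^mx\}$ is nonempty. It is a sublattice, invariant under $\delta^{\pm1}$ and $C_G(z)$.

Fix $x\in L$. If $a\in G$ and $ax\in M$, then $a^{-1}zax\in[\delta^{-m}x,\delta^mx]$. This leaves finitely many possibilities for $a^{-1}za$, hence for the coset $C_G(z)a$. Since $G\backslash L$ is finite, so is $C_G(z)\backslash M$. ∎

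## 3. The splitting theorem

Call a $G$-lattice $L$ *rigid* if every $G$-equivariant map $L\to L$ preserving binary joins is bijective. A transitive $G$-lattice is rigid, because every equivariant self-map of a free transitive $G$-set is bijective.

**Lemma 3.1.** *If there is a $G$-lattice $L$ of finite type, then there is a rigid one of finite type, which is homogeneous if $L$ is.*

*Proof.* Among the nonempty $G$-invariant subsets of $L$ closed under $\vee$, choose $M$ with the fewest orbits. Let $c\in Z(G)$ be cofinal.

Two elements $x,y\in M$ have a common lower bound $c^{-m}x\in M$. Their common lower bounds in $M\cap[c^{-m}x,x]$ form a finite set, whose join is their meet in $M$. So $(M,c)$ is a $G$-lattice of finite type, and a height function on $L$ restricts to it.

Let $T:M\to M$ be equivariant and join-preserving. By minimality, $T(M)=M$. Hence $T$ permutes the finite set $G\backslash M$. It is injective on each orbit by freeness, so it is bijective. ∎

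For central $A$ and a transitive action, the next theorem is close to Picantin's description of the quasi-centre [P1]; see also [GT], and [Di] for modular lattices. We need it both for non-transitive actions and for non-central $A$.

**Theorem 3.2.** *Let $L$ be a rigid $G$-lattice. Let $A$ be an abelian normal subgroup of $G$ that contains a cofinal element $c$ and satisfies $[G:C_G(A)]<\infty$. Then there are a free abelian group $\Lambda\le\operatorname{Aut}L$ with a finite basis $e_1,\dots,e_n$, and a lattice isomorphism $L\cong L_1\times\dots\times L_n$, with the following properties.*

*(a) $A\le\Lambda$. Conjugation by $G$ permutes the $e_i$, and $C_G(A)$ centralises $\Lambda$.*

*(b) $e_i$ acts only on the factor $L_i$, where it is cofinal and has no fixed point.*

*(c) If $ge_ig^{-1}=e_j$, then the $j$-th coordinate of $gx$ is the image of the $i$-th coordinate of $x$ under a lattice isomorphism $L_i\to L_j$ depending only on $g$.*

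*Proof.* **Step 1: joins of elements of $A$ are automorphisms.** For a finite nonempty set $F\subset A$, put
$$T_F(x)=\bigvee_{a\in F}ax.$$
These maps preserve joins. They commute with each other, since $T_FT_{F'}=T_{FF'}$. Also $gT_Fg^{-1}=T_{gFg^{-1}}$.

The composite of the maps $gT_Fg^{-1}$, over $g\in G/C_G(A)$, is therefore $G$-equivariant. By rigidity it is bijective. Its factors commute, so each of them is bijective. Thus $T_F$ is a lattice automorphism.

Let $\Lambda$ be the abelian group generated by all the $T_F$. It contains $A$, is normalised by $G$, and is centralised by $C_G(A)$.

**Step 2: $\Lambda$ is a lattice-ordered group.** Order $\Lambda$ pointwise. Any two elements can be written with a common denominator, as $T_F^{-1}T_{F'}$ and $T_F^{-1}T_{F''}$. Their pointwise join is $T_F^{-1}T_{F'\cup F''}$, which lies in $\Lambda$. Pointwise meets also lie in $\Lambda$, because
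$$y\le\lambda x\wedge\mu x\iff(\lambda^{-1}\vee\mu^{-1})y\le x\iff y\le(\lambda^{-1}\vee\mu^{-1})^{-1}x.$$

**Step 3: $\Lambda\cong\mathbb Z^n$.** We first show that $\Lambda$ acts freely. Suppose $\lambda x=x$. Then $\mu=\lambda\vee1$ fixes every $c^mx$. Given $y$, choose $m$ with $y\le c^mx$. The nondecreasing sequence $(\mu^jy)_{j\ge0}$ stays in $[y,c^mx]$, so it is eventually constant. Hence $\mu y=y$. This shows $\lambda\le1$. The same argument applies to $\lambda^{-1}$, so $\lambda=1$.

For any $x$, the map $\lambda\mapsto\lambda x$ is therefore a lattice embedding of $\Lambda$ in $L$. So the positive cone of $\Lambda$ satisfies the descending chain condition, and every element of $\Lambda$ lies below a power of $c$.

By Birkhoff's theorem [Bi], an abelian lattice-ordered group with this chain condition is free abelian on its minimal strictly positive elements, with the coordinatewise order. Every basis element occurs in $c$, so the basis is finite. Call it $e_1,\dots,e_n$. Conjugation by $G$ preserves the order, so it permutes this basis. This proves (a).

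**Step 4: the product decomposition.** If $n=0$, then $c=1$ and $L$ is a point. Otherwise put $e=e_1\cdots e_n$ and $w_i=ee_i^{-1}$. The element $e$ is cofinal, since one of its powers dominates $c$. Define
$$x\sim_iy\iff x\le w_i^my\ \text{ and }\ y\le w_i^mx\ \text{ for some }m\geq0.$$
This is a lattice congruence. Put $L_i=L/{\sim_i}$ and consider the lattice homomorphism $L\to\prod_iL_i$.

It is injective. Indeed, if $x\sim_iy$ for all $i$, then for large $m$ we have $x\le\bigwedge_iw_i^my=y$, because $\bigwedge_iw_i^m=1$ in $\Lambda$. Symmetrically, $y\le x$.

It is surjective. Given $x_1,\dots,x_n\in L$, choose $m\ge0$ with $x_i\le e^mx_j$ for all $i,j$, and put $p=\bigwedge_jw_j^mx_j$. Then $p\le w_i^mx_i$. Since $w_iw_j\geq e$ for $j\ne i$, we also have $w_i^mp\geq x_i$. So $p\sim_ix_i$ for every $i$.

For $j\neq i$ we have $x\le e_ix\le w_jx$, so $e_i$ acts trivially on $L_j$. On $L_i$ it therefore acts as $e$ does, and so is cofinal. It has no fixed point there, because it has none in $L$. This proves (b).

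Finally, if $ge_ig^{-1}=e_j$, then $gw_ig^{-1}=w_j$, so $g$ carries $\sim_i$ to $\sim_j$. This proves (c). ∎

## 4. Proof of Theorem A

The key step is an analogue of a property of CAT(0) groups [BH, Theorem II.6.12]. The difficulty is that the length homomorphism $\ell$ may vanish on $z$. We overcome it by averaging the height function over all factors but one.

**Proposition 4.1.** *Let $G$ be a homogeneous weak Garside group and let $1\neq z\in Z(G)$. There is a homomorphism $\chi:G\to\mathbb Z$ with $\chi(z)>0$.*

*Proof.* By Lemma 3.1, take a rigid homogeneous $G$-lattice $L$ of finite type. By Lemma 2.1, Theorem 3.2 applies with $A=Z(G)$. Choose $i$ such that $e_i$ has nonzero exponent in $z$.

Write $L=P\times Q$, where $P=L_i$ and $Q$ is the product of the other factors. Since $G$ centralises $\Lambda$, it acts diagonally on $P\times Q$. By (b), each $a\in P$ satisfies $za>a$ or $za<a$.

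For a finite nonempty set $F\subset P$, let $G_F$ be its pointwise stabiliser. We claim that $G_F$ acts freely on $Q$ with finitely many orbits. For $F=\{a\}$ this follows from the same property of the action of $G$ on $L$. In general, pick $a\in F$. The group $G_{\{a\}}$ preserves the finite interval $[e_i^{-m}a,e_i^ma]$ of $P$, which contains $F$ for large $m$. So $G_F$ has finite index in $G_{\{a\}}$, and the claim follows.

For $a,b\in P$, define a function on $Q$ by
$$f_{a,b}(y)=h(b,y)-h(a,y).$$
It satisfies $f_{ga,gb}(gy)=f_{a,b}(y)$. In particular, it is $G_F$-invariant whenever $a,b\in F$. Let $\beta(a,b)\in\mathbb Q$ be its average over the finite set $G_F\backslash Q$.

This average does not depend on $F$. Indeed, if $F\subset F'$, then by freeness every $G_F$-orbit splits into exactly $[G_F:G_{F'}]$ orbits of $G_{F'}$. It follows that
$$\beta(a,b)+\beta(b,b')=\beta(a,b'),\qquad\beta(ga,gb)=\beta(a,b),\qquad\beta(a,b)>0\ \text{ if }a<b.$$

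So $g\mapsto\beta(a,ga)$ is a homomorphism $G\to\mathbb Q$ that does not vanish on $z$. Since $G$ is finitely generated, a suitable integer multiple of it is the required $\chi$. ∎

*Proof of Theorem A.* Every root of $z$ lies in $C_G(z)$. By Lemma 2.3 we may replace $G$ by $C_G(z)$, and so assume that $z$ is central.

Let $L$ be a homogeneous $G$-lattice of finite type, let $c\in Z(G)$ be cofinal, and take $\chi$ from Proposition 4.1. For $N\geq2$, define an endomorphism of $G$ by
$$\theta(a)=a\,c^{N\chi(a)}.$$
It is the identity on $\ker\chi$, and $\chi\circ\theta=(1+N\chi(c))\chi$ with $1+N\chi(c)\neq0$. So $\theta$ is injective and its image has finite index.

Since $z$ is central and $G\backslash L$ is finite, there is $r$ with $zx\geq c^{-r}x$ for all $x$. Take $N>r$. Then the central element $\delta'=\theta(z)$ satisfies $\delta'x\geq cx$ for all $x$, so it is cofinal.

Now let $G$ act on $L$ by $a*x=\theta(a)x$. With this action, $(L,\delta')$ is a homogeneous $G$-lattice of finite type, and $z$ acts as $\delta'$.

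Let $\mathcal G$ be the groupoid of its $k$-th subdivision $(L^{(k)},\delta'_k)$. There $z$ acts as $(\delta'_k)^k$, so $\Delta^k=z$. If $g^k=z$, then Proposition 2.2 with $(p,q)=(1,k)$ gives $f$ with $g*f=\delta'_kf$. Thus $g$ is conjugate to the Garside element at the object $G*f$. This proves the main assertion.

Statement 1 follows by taking $z=g^k$, which is nontrivial by (F3). It implies the "if" part of statement 2. Conversely, suppose $gx=\delta x$ in a lattice of finite type. By Lemma 2.1 some $\delta^m$ is a central element of the group, and freeness gives $g^m=\delta^m$. ∎

**Remark.** Homogeneity was needed only to construct $\chi$. For an arbitrary weak Garside group, the same proof gives a groupoid as in Theorem A, possibly inhomogeneous, whenever $z$ has infinite order in the abelianisation of $C_G(z)$.

## 5. Proof of Theorem B

We glue copies of a lattice along a tree. Related amalgams of Garside monoids appear in [P2].

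**Lemma 5.1.** *Let $P$ and $Q$ be lattices with cofinal automorphisms, both denoted $d$. Suppose that these agree on $Y=P\cap Q$, and that $Y$ is a single infinite $d$-orbit. Then the two orders generate a lattice order on $P\cup Q$, for which $P$ and $Q$ are sublattices and $d$ is cofinal. If $x\le y\le dx$, then $x$ and $y$ both lie in $P$ or both lie in $Q$.*

*Proof.* Both orders restrict to the same chain $Y\cong\mathbb Z$. The generated relation is therefore a partial order inducing the given ones. If $x$ and $y$ lie on different sides, then $x\le y$ exactly when $x\le m\le y$ for some $m\in Y$. The automorphism $d$ is clearly cofinal. For each $x$, let $\lceil x\rceil$ be the least element of $Y$ above $x$.

Let $x,y\in P$. A common upper bound in $Q$ dominates $\max(\lceil x\rceil,\lceil y\rceil)$, and hence their join in $P$. So joins in $P$ remain joins. The same holds for $Q$.

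Let $x\in P$ and $y\in Q$. By symmetry, assume $\lceil x\rceil\le\lceil y\rceil$. The element $u=\lceil x\rceil\vee y$ of $Q$ is a common upper bound. Every common upper bound in $Q$ dominates $u$. Every common upper bound in $P$ dominates $\lceil y\rceil\geq u$. So $u=x\vee y$. Meets are treated dually.

Finally, suppose $x\le y\le dx$, with $x,y\notin Y$ on different sides. Then $x<m<y<m'<dx$ for some $m,m'\in Y$. Hence $dm\le m'<dx$, so $m<x$, a contradiction. ∎

*Proof of Theorem B.* We may assume $G\neq1$. Let $L$ be a $G$-lattice of finite type, with orbit representatives $x_1,\dots,x_r$. Let $\rho\in Z(G)$ be cofinal; it has infinite order. Put $d=\rho^q$, $D=\langle d\rangle$, and
$$\widehat G=\langle\,G,t_1,\dots,t_r\mid t_1=1,\ t_id=dt_i\,\rangle.\tag{1}$$

This is the fundamental group of a graph of groups with two vertices, carrying $G$ and $D$, joined by $r$ edges, each carrying $D$. The subgroup $D$ is central. The Bass–Serre tree [Se] has vertex set $\widehat G/G\sqcup\widehat G/D$, and its edge $(aD,i)$ joins $aG$ to $at_iD$.

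**The centraliser.** Every edge stabiliser equals $D$, and $\rho\notin D$. So the vertex $G$ is the only fixed point of $\rho$, which gives $C_{\widehat G}(\rho)\le G$. Equality holds because $\rho$ is central in $G$.

**The lattice.** Define $\iota:L\to\widehat G$ by $\iota(gx_i)=gt_i$. It is $G$-equivariant. It is injective because the tree has no multiple edges.

Call the sets $a\,\iota(L)$, indexed by $aG\in\widehat G/G$, *blocks*, and call the cosets of $D$ *lines*. Each block is the union of the lines adjacent to its vertex. It carries a well-defined order transported from $L$, for which multiplication by $d$ is cofinal. Give $\widehat G$ the left-invariant relation generated by these orders.

Consider finite sequences of blocks in which each block after the first meets the union of its predecessors in exactly one line. Since the incidence graph of blocks and lines is a tree, any such sequence extends to one containing any further prescribed block. By Lemma 5.1 and induction, the union of such a sequence is a lattice, and it is a sublattice of the union of any extension.

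Any relation between elements involves only finitely many blocks. Hence $\widehat G$ is a lattice, the blocks are sublattices, and $d$ is cofinal.

The same induction shows that $x\le y\le dx$ forces $x$ and $y$ to lie in a common block. Each $x$ lies in $r$ blocks, so $[x,dx]$ is finite. By (F2), $(\widehat G,d)$ is a transitive $\widehat G$-lattice of finite type. Thus $\widehat G$ is a Garside group with Garside element $d$.

If $L$ is homogeneous, normalise $h(x_1)=0$ and extend $\ell$ to $\widehat G$ by $\ell(t_i)=h(x_i)$. Then $\ell\circ\iota=h$. So $\ell$ is strictly increasing on every block, and hence on $\widehat G$. ∎

## 6. Proof of Theorem C

Let $(L,\delta)$ be a transitive $G$-lattice, not assumed to have finite type. Let $A$ be an abelian normal subgroup of finite index in $G$.

**The subgroup $A$ contains a cofinal element.** Some power $\delta^m$, $m\ge1$, preserves each of the finitely many $A$-orbits. Write $\delta^mx=a_xx$ with $a_x\in A$.

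Given $x,y$, choose $r$ with $\delta^{-r}x\le y\le\delta^rx$. For every $j\in\mathbb Z$, the automorphism $a_x^{-j}\delta^{mj}$ fixes both ends of this interval and sends $y$ to $(a_x^{-1}a_y)^jy$. By (F3), $a_x=a_y$. So $\delta^m\in A$.

Theorem 3.2 now gives $L=\prod_iL_i$. Since $A\le\Lambda$, the group $\langle e_i\rangle$ has finitely many orbits on $L_i$.

**Each factor contains a canonical chain.** Fix $b\in L_i$ and put
$$\nu(a)=\sum_{y\in L_i}\big(\mathbf 1_{y\le a}-\mathbf 1_{y\le b}\big)\qquad(a\in L_i).$$
By (b), each $e_i$-orbit contributes only finitely many nonzero terms. So $\nu:L_i\to\mathbb Z$ is well defined, and it is strictly increasing. Changing $b$ adds a constant to $\nu$.

For $t\in\mathbb Z$, the set $\{a:\nu(a)\le t\}$ has a largest element in each $e_i$-orbit. It therefore has a join $p_t$. The set $K_i=\{p_t:t\in\mathbb Z\}$ is a nonempty chain that depends only on the order of $L_i$. So every lattice isomorphism $L_i\to L_j$ carries $K_i$ onto $K_j$.

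**Conclusion.** By (c), the set $\prod_iK_i$ is $G$-invariant. By transitivity it equals $L$. So each $L_i$ is a chain. It embeds in $\mathbb Z$ by $\nu$ and has no endpoints, so $L_i\cong\mathbb Z$.

Thus $L\cong\mathbb Z^n$, and in particular $L$ has finite type. By (c), $G$ is a subgroup of $\mathbb Z^n\rtimes S_n$ acting simply transitively on $\mathbb Z^n$.

Such subgroups are the *groups of I-type*. They are exactly the structure groups of finite involutive non-degenerate solutions of the Yang–Baxter equation [GV, ESS, JO]. Conversely, such a subgroup is virtually abelian, and it is Garside [Ch]: take $L=\mathbb Z^n$ and let $\delta$ be translation by $(1,\dots,1)$. ∎

Since these structure groups are solvable [ESS], every virtually abelian Garside group is solvable.

## 7. Proof of Theorem D

**The Garside structures.** For $i=1,2$, the Klein bottle group $\langle a_i,a_i'\mid a_i^2=a_i'^2\rangle$ is a homogeneous Garside group with central Garside element $a_i^2$ [DP]. It equals $\langle b_i\rangle\rtimes\langle a_i\rangle$, where $b_i=a_ia_i'^{-1}$ is inverted by $a_i$.

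In the direct product of these two groups, the elements of even length form the subgroup generated by $b_1$, $b_2$, $s=a_1a_2$ and $w=a_1^2$. This subgroup is $\Gamma$.

The lattice of the product is thus a homogeneous $\Gamma$-lattice of finite type with two orbits, on which $s^2$ is central and cofinal. Apply the proof of Theorem B with $r=q=2$ and $\rho=s^2$. Presentation (1) becomes that of $\widehat\Gamma$, which proves the assertions about $\widehat\Gamma$.

**The obstruction.** Suppose that $G=\Gamma\times H$ has a transitive $G$-lattice $L$ of finite type. Put
$$B=\langle b_1,b_2\rangle,\qquad\Gamma_0=B\times\langle s^2,w\rangle\cong\mathbb Z^4,\qquad G_0=\Gamma_0\times H.$$
The subgroup $A=B\cdot Z(G)$ is abelian and normal. It contains a cofinal element by Lemma 2.1, and its centraliser is $G_0$, which has index 2. Let $\Lambda$ be given by Theorem 3.2.

Conjugation by $s$ induces an involution $\sigma$ of $\Lambda$ that permutes the basis. Choose one basis element from each 2-cycle of $\sigma$, and let $\pi:\Lambda\to\Lambda$ be the coordinate projection onto their span.

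Each $b\in B$ satisfies $\sigma(b)=b^{-1}$. So its exponents vanish at the fixed basis elements and are opposite on each 2-cycle. Hence
$$\pi(b)=b\,\sigma(\pi(b)).\tag{2}$$

The group $\Lambda$ commutes with $G_0$, so it permutes the two $G_0$-orbits of $L$. This defines a homomorphism $\varepsilon:\Lambda\to\mathbb Z/2$. Since $B/B^2\cong(\mathbb Z/2)^2$, there is $b\in B\setminus B^2$ with $\varepsilon(\pi(b))=0$. Put $\lambda=\pi(b)$.

Fix $x\in L$. As $\lambda$ preserves both $G_0$-orbits, there are $g,g'\in G_0$ with
$$\lambda x=gx,\qquad\lambda s^{-1}x=g's^{-1}x.$$
By Lemma 2.1, applied to $G_0$, some positive power $\lambda^N$ lies in $G_0$. Since $\lambda$ commutes with $g$ and $g'$, freeness gives $g^N=\lambda^N=g'^N$. Therefore $g$ and $g'$ have the same projection $\alpha$ to the free abelian group $\Gamma_0$.

Evaluating (2) at $x$ gives
$$gx=bs\lambda s^{-1}x=bsg's^{-1}x.$$
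So $g=bsg's^{-1}$, and hence $\alpha=bs\alpha s^{-1}$. Write $\alpha=\beta\zeta$ with $\beta\in B$ and $\zeta\in\langle s^2,w\rangle$. Then $\beta\zeta=b\beta^{-1}\zeta$, so $b=\beta^2$. This contradicts the choice of $b$.

Thus $\Gamma\times H$ is never Garside. Taking $H=1$, we see that $\Gamma$ is not Garside. Since $\Gamma$ is virtually abelian, Theorem C shows that any quasi-Garside structure on it would have finite type. So $\Gamma$ is not quasi-Garside either. ∎
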